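\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\epsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Levi-flat boundary and non-compact automorphism group]{On the Fu--Wong theorem for domains with generic piecewise smooth Levi-flat boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof of the following result of Fu and Wong \cite{FW}.

\begin{main}
Let $D\subset\C^2$ be a bounded simply-connected domain whose boundary is generic piecewise smooth Levi-flat. If $\Aut(D)$ is not compact, then $D$ is biholomorphic to the bidisc $\Delta^2$.
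\end{main}

For a bounded domain $D\subset\C^n$, the hypothesis on the boundary $bD$ means that $D=\{\rho_1<0,\dots,\rho_m<0\}$, where the $\rho_l$ are smooth real functions on a neighborhood of $\overline D$ with two properties. First, wherever some of the $\rho_l$ vanish, the corresponding forms $\partial\rho_l$ are linearly independent over $\C$. Second, each \emph{defining hypersurface} $\{\rho_l=0\}$ is \emph{Levi-flat}: the Levi form of $\rho_l$ vanishes on its complex tangent spaces.

The dimension matters only in the last lines of the proof. Up to that point the argument gives a statement in $\C^n$, which appears to be new for $n\ge3$.

\begin{theorem}\label{thm}
Let $D\subset\C^n$ be a bounded simply-connected domain whose boundary is generic piecewise smooth Levi-flat. If $\Aut(D)$ is not compact, then $D$ is biholomorphic to $X\times\Delta^k$, where $1\le k\le n$ and $X$ is a closed complex submanifold of $D$.
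\end{theorem}

Convex domains were treated earlier by Kim \cite{Kim}. For generic analytic polyhedra, Kim and Pagano \cite{KP} showed in $\C^2$ that the universal cover is the bidisc. Product decompositions of such polyhedra were then found by Kim, Krantz and Spiro \cite{KKS} in $\C^2$ and by Zimmer \cite{Z} in $\C^n$. These three papers need no simple connectivity, but they assume holomorphic defining functions and so do not contain the Main Theorem. The only earlier proof of it known to us is that of \cite{FW}, which treats smooth boundary points and corners separately. In both cases it compares the Carath\'eodory and Eisenman--Kobayashi measures, using coordinates of Diederich and Forn{\ae}ss and computations on sectors, and then applies a characterization of the polydisc by these measures. At a corner it also needs a peak function. At a smooth point it works along large pieces of a boundary leaf, by means of Siu's theorem on Stein neighborhoods, a covering of such a neighborhood, and a semi-global foliation.

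None of these tools is needed here. Let $g\colon D\to bD$ be a limit of automorphisms. The main observation is that scaling in one small neighborhood $U$ of a boundary point identifies a whole component of $g^{-1}(U)$ with a product. This works in the same way at smooth points and at corners (Section 4). The products are then joined inside $D$ by the monodromy theorem (Section 5), so no leaf is ever followed along the boundary.

Several ideas are borrowed. The scaling method is due to Pinchuk \cite{P} and Frankel \cite{Fra}; see \cite[\S4]{KK} for its use on polyhedra. Straightening a leaf close to each point of the orbit is an idea of \cite{FW}, which we carry out by an explicit formula. Lemma \ref{rigid} and its use in Section 5 are a case of the known triviality of holomorphic bundles with hyperbolic fiber over a simply-connected base (Royden \cite{R}). We include the few lines needed.

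\section{Preliminaries}

We write $\Delta$ for the unit disc and $\HH$ for the upper half-plane. A ball in $\C^0$ is a point. Convergence of maps is locally uniform. When we speak of a sequence of maps on a domain, we require only that each relatively compact open subset lie in the domain of definition of all but finitely many of them.

The first lemma collects textbook facts about limits of holomorphic maps.

\begin{lemma}\label{facts}
Let $D$ and $P$ be domains in $\C^n$, with $D$ bounded.
\begin{enumerate}
\item If $\Aut(D)$ is not compact, some sequence in $\Aut(D)$ converges to a holomorphic map $g$ with $g(D)\subset bD$.
\item A sequence of holomorphic functions $P\to\HH$, all equal to $i$ at a fixed point, has a subsequence converging to a holomorphic function $P\to\HH$.
\item Let holomorphic maps $\Phi_j\colon P\to\C^n$ converge to $\Phi$, and let $\det\Phi'(a)\ne0$. For every sufficiently small ball $W$ centered at $a$ there is a ball $V$ centered at $\Phi(a)$ with the following properties. The maps $\Phi$ and $\Phi_j$, for large $j$, are injective on $W$, their images of $W$ contain $V$, and the inverses $\Phi_j^{-1}\colon V\to W$ converge to $\Phi^{-1}$.
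\item If injective holomorphic maps $G_j\colon P\to D$ converge to $G$ and $\det G'\not\equiv0$, then $G(P)\subset D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is H.~Cartan's theorem \cite[Chapter 5]{N}. After a Cayley transform, (2) follows from Montel's theorem and the maximum principle.

For (3), assume $\Phi'(a)=I$. If $W$ has small radius $\delta$, then $\Phi-\id$ and, for large $j$, $\Phi_j-\id$ are $\frac12$-Lipschitz on $\overline W$. Thus $\Phi$ and $\Phi_j$ are injective on $W$. By the contraction principle, their images contain the ball $V$ of radius $\delta/4$ about $\Phi(a)$ for large $j$. On $V$ we have $|\Phi_j^{-1}-\Phi^{-1}|\le2\sup_W|\Phi_j-\Phi|$.

In (4), $\det G'$ has no zeros by Hurwitz's theorem. By (3), each value of $G$ is then a value of $G_j$ for large $j$.
\end{proof}

\begin{lemma}\label{rigid}
Let $B$ be a domain in $\C^d$ and let $\gamma\colon B\times\HH^k\to\HH^k$ be holomorphic. If $\gamma(z_0,\cdot)\in\Aut(\HH^k)$ for some $z_0\in B$, then $\gamma(z,w)$ does not depend on $z$.
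\end{lemma}

\begin{proof}
We may replace $\HH^k$ by $\Delta^k$ and assume that $\gamma(z_0,\cdot)=\id$. Expand the $l$-th component of $\gamma$ as $\sum_\alpha a_\alpha(z)w^\alpha$. Parseval's identity gives $\sum_\alpha|a_\alpha(z)|^2\le1$. The coefficient of $w_l$ equals $1$ at $z_0$, hence everywhere by the maximum principle. All the other coefficients therefore vanish.
\end{proof}

\section{Levi-flat hypersurfaces}

Levi-flatness is used only in the next lemma. We need the classical consequence of the Frobenius theorem that a smooth Levi-flat hypersurface has, near each point, a smooth foliation by complex hypersurfaces \cite{Fre}.

\begin{lemma}\label{support}
Let $S=\{\rho=0\}$ be a smooth Levi-flat hypersurface in $\C^n$, with $d\rho\neq0$ on $S$. Let $q_j\to p\in S$. Then there are a neighborhood $W$ of $p$, a constant $C>0$, and holomorphic functions $h_j\to h$ on $W$ such that, for large $j$,
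\begin{enumerate}
\item $h(p)=0$, and $dh(p)$ is a non-zero multiple of $\partial\rho(p)$;
\item $\Re h_j(q_j)=0$;
\item $\{\Im h_j>C|h_j|^2\}\subset W\cap\{\rho<0\}\subset\{\Im h_j>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take affine coordinates $(z,w)\in\C^{n-1}\times\C$ centered at $p$ in which the complex tangent space at $p$ is $\{w=0\}$. Near $p$, let $t$ be a smooth real function on $S$, constant on leaves, with $t(p)=0$ and $dt\ne0$. Then $(z,t)$ are local coordinates on $S$, and the leaves are graphs $w=\varphi(z,t)$, where $\varphi$ is smooth and is holomorphic in $z$. The derivative $\dot\varphi=\partial\varphi/\partial t$ is also holomorphic in $z$. It has no zeros, since $(0,\dot\varphi)$ is the coordinate vector field $\partial/\partial t$. For small $t$ put
\[
f_t(z,w)=\frac{w-\varphi(z,t)}{\dot\varphi(z,t)} .
\]
These functions are holomorphic on a fixed neighborhood of $p$.

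We have $\rho(z,\varphi(z,t))\equiv0$. By this identity and its $t$-derivative, the function $\omega\mapsto\rho(z,\varphi+\omega\dot\varphi)$ vanishes at $\omega=0$ together with its derivative in the real direction. Taylor's formula, evaluated at $\omega=f_t(z,w)$, gives
\[
\rho=-\lambda\,\Im f_t+O(|f_t|^2)
\]
uniformly for small $(z,w,t)$, where $\lambda=\lambda(z,t)$ is smooth and real. In particular $\partial\rho(p)=\frac i2\lambda(0,0)\,df_0(p)$, so $\lambda(0,0)\ne0$. Reversing the sign of the parameter $t$ if necessary, we may assume $\lambda>0$. So there are $c>0$ and a neighborhood $W$ of $p$ on which, for all small $t$,
\begin{equation}\label{taylor}
|\rho/\lambda+\Im f_t|\le c|f_t|^2\qquad\text{and}\qquad c|f_t|<\tfrac12 .
\end{equation}

Now set $\tilde f_t=f_t/(1-icf_t)$. Then
\[
\Im\tilde f_t=\frac{\Im f_t+c|f_t|^2}{|1-icf_t|^2},\qquad
\Im\tilde f_t-2c|\tilde f_t|^2=\frac{\Im f_t-c|f_t|^2}{|1-icf_t|^2}.
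\]
By \eqref{taylor}, $\rho<0$ implies that the first expression is positive, and positivity of the second implies $\rho<0$. Thus every $\tilde f_t$ satisfies (3) with $C=2c$. The function $h=\tilde f_0$ satisfies (1). Finally, $\tilde f_t(p)=-t+O(t^2)$, so the implicit function theorem gives $t_j\to0$ with $\Re\tilde f_{t_j}(q_j)=0$. Take $h_j=\tilde f_{t_j}$.
\end{proof}

\section{Proof of the Main Theorem, Part I}

Let $D\subset\C^n$ be as in Theorem \ref{thm}. By Lemma \ref{facts}(1), we can fix automorphisms $g_j$ converging to a map $g\colon D\to bD$. By a \emph{fiber} we mean a connected component of a level set of $g$. The fibers partition $D$. In this section we show that each of them has a product neighborhood.

\begin{lemma}\label{chart}
Let $q\in D$, and let $k\ge1$ be the number of defining hypersurfaces through $p=g(q)$. Then there are a ball $B\subset\C^{n-k}$ and a biholomorphic map $G$ of $B\times\HH^k$ onto an open neighborhood $\Omega$ of $q$ in $D$ such that every slice $G(\{z\}\times\HH^k)$ is a fiber.
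\end{lemma}

\begin{proof}
Number the defining functions so that $\rho_1,\dots,\rho_k$ vanish at $p$. Near $p$ we then have $D=\{\rho_1<0,\dots,\rho_k<0\}$. Apply Lemma \ref{support} to each of these $\rho_l$ and to the points $q_j=g_j(q)$. We get functions $h^l_j\to h^l$ and a common constant $C$. Since $q_j\in D$, we have $h^l_j(q_j)=i\eps^l_j$ with $\eps^l_j>0$, and $\eps^l_j\to0$.

By genericity, $dh^1(p),\dots,dh^k(p)$ are linearly independent. Hence there is an affine map $A\colon\C^n\to\C^{n-k}$ with $A(p)=0$ such that $\Phi=(A,h^1,\dots,h^k)$ has invertible derivative at $p$. Put
\[
\Phi_j=(A,h^1_j,\dots,h^k_j),\qquad T_j(z,w)=(z,\eps^1_jw_1,\dots,\eps^k_jw_k),
\]
where now $(z,w)\in\C^{n-k}\times\C^k$. Choose balls $W$ about $p$ and $V$ about $0$ as in Lemma \ref{facts}(3). We take $W$ so small that the description of $D$ above and the inclusions of Lemma \ref{support}(3) hold in it. Set
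\[
U=W\cap\Phi^{-1}(V),\qquad B=\{z:(z,0)\in V\},\qquad P=B\times\HH^k,
\]
and let $\Omega$ be the component of $g^{-1}(U)$ containing $q$. We shall take limits of the maps
\[
F_j=T_j^{-1}\circ\Phi_j\circ g_j,\qquad G_j=g_j^{-1}\circ\Phi_j^{-1}\circ T_j .
\]

Any compact subset of $\Omega$ is mapped by $g_j$ into $D\cap W$ for large $j$, so $(F_j)$ is a sequence of maps on $\Omega$. Its first $n-k$ components converge to $A\circ g$, which maps $\Omega$ into $B$. The other components equal $i$ at $q$, and they take values in $\HH$ by the right inclusion in Lemma \ref{support}(3). By Lemma \ref{facts}(2), a subsequence converges to a map $F\colon\Omega\to P$.

On any compact subset of $P$ we have, for large $j$, both $T_j(z,w)\in V$ and $\Im(\eps^l_jw_l)>C|\eps^l_jw_l|^2$ for all $l$. By the left inclusion in Lemma \ref{support}(3), $\Phi_j^{-1}\circ T_j$ maps that subset into $D$. So $(G_j)$ is a sequence of injective maps from $P$ to $D$. As $D$ is bounded, a further subsequence converges to a map $G\colon P\to\C^n$.

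Since $F(\Omega)\subset P$, the identity $G_j\circ F_j=\id$ gives $G\circ F=\id$ on $\Omega$. Hence $\det G'\not\equiv0$, and $G(P)\subset D$ by Lemma \ref{facts}(4). We may therefore pass to the limit in $g_j\circ G_j=\Phi_j^{-1}\circ T_j$ and obtain
\begin{equation}\label{key}
g(G(z,w))=\Phi^{-1}(z,0)\in U,\qquad (z,w)\in P.
\end{equation}
Thus $G(P)$ is a connected subset of $g^{-1}(U)$ containing $q=G(F(q))$, and so $G(P)\subset\Omega$. Now $F_j\circ G_j=\id$ gives $F\circ G=\id$ on $P$. Hence $G\colon P\to\Omega$ is biholomorphic.

By \eqref{key}, the slice $G(\{z\}\times\HH^k)$ equals $\Omega\cap g^{-1}(y)$, where $y=\Phi^{-1}(z,0)$. It is connected, so it lies in one fiber. That fiber is a connected subset of $g^{-1}(U)$ meeting $\Omega$. It is therefore contained in $\Omega$ and equals the slice.
\end{proof}

\section{Proof of the Main Theorem, Part II}

In this section we join the local products. This is the only place where simple connectivity is used.

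Call the maps $G\colon B\times\HH^k\to\Omega$ of Lemma \ref{chart} \emph{charts}. Their images cover $D$. The number $k$ is the dimension of every fiber meeting $\Omega$. Since $D$ is connected, $k$ is the same for all charts. For a chart $G$, let $u\colon\Omega\to\HH^k$ be given by $u(G(z,w))=w$. Then $\Omega$ is a union of fibers, and $u$ maps each of them biholomorphically onto $\HH^k$.

Let $\tilde u\colon\tilde\Omega\to\HH^k$ come from a second chart. The open set $\Omega\cap\tilde\Omega$ is a union of fibers, so it equals $G(B'\times\HH^k)$ for an open set $B'\subset B$. For each $z\in B'$, the map $\tilde u(G(z,\cdot))$ is an automorphism of $\HH^k$. By Lemma \ref{rigid}, on each component of $\Omega\cap\tilde\Omega$ we have $\tilde u=\gamma\circ u$ with a fixed $\gamma\in\Aut(\HH^k)$.

Consequently a germ of $u$ can be continued analytically along every path in $D$, through germs of the form $\gamma\circ\tilde u$. Since $D$ is simply-connected, the monodromy theorem gives a holomorphic map $\psi\colon D\to\HH^k$ which has this form on the image of every chart. Composing each chart with an automorphism of $\HH^k$ in the second variable, we may assume that
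\[
\psi(G(z,w))=w\qquad\text{for every chart }G.
\]

Let $e=(i,\dots,i)$ and $X=\psi^{-1}(e)$. This is a closed complex submanifold of $D$ of dimension $n-k$. Since $\psi$ maps each fiber bijectively onto $\HH^k$, the fiber through $x\in D$ meets $X$ in exactly one point $\pi(x)$, and
\[
(\pi,\psi)\colon D\to X\times\HH^k
\]
is a bijection. It sends $G(z,w)$ to $(G(z,e),w)$, so it is biholomorphic. This proves Theorem \ref{thm}.

Finally let $n=2$. Being a factor of $D$, the manifold $X$ is connected and simply-connected. If $k=2$, it is a point. If $k=1$, it is a Riemann surface on which one of the coordinates of $\C^2$ is a bounded non-constant holomorphic function, so it is biholomorphic to $\Delta$ by the uniformization theorem. In both cases $D$ is biholomorphic to $\Delta^2$, and the Main Theorem follows. \qed

\end{document}
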